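\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{question}[Theorem]{Question}
\newtheorem{claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{convention}[Theorem]{Reading Convention}
\newcommand{\T}{\mathsf{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\din}{\mathrel{\dot\in}}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{par}
\DeclareMathOperator{\sel}{sel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Reg}{Reg}

\title{The Provably Total Set-Recursive Functions of\\
KPl, KPi, KPM and $\Pi_N$-Reflection}
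\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By an ordinal analysis relative to an arbitrary set, we determine exactly the provably total set-recursive-from-$\omega$ functions of {\sf KPl}, {\sf KPi}, {\sf KPM} and $\Pi_N$-reflection for every $N$, and we obtain optimal bounds on their growth.
\end{abstract}

\section{Introduction}
One use of an ordinal analysis is to measure how fast the provably total functions of a theory can grow. The standard example is Kreisel's description \cite{Kr} of the provably recursive functions of Peano Arithmetic in terms of Gentzen's ordinal $\varepsilon_0$. Cook and Rathjen \cite{CR} found a counterpart for functions on arbitrary sets, in Kripke-Platek set theory {\sf KP} and in its power set version. Aguilera, Fern\'andez and Joosten \cite{AFJ} went on to {\sf KPl}, the theory of limits of admissible sets. Their main theorem says that
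\begin{equation}\label{old}
\exists n\,\forall x\ \ f(x)\in L_{\psi_0(e_n)}(x)
\end{equation}
for each provably total set-recursive-from-$\omega$ function $f$ of {\sf KPl}, where $\psi_0(e_n)$ is an ordinal notation relative to the rank of $x$. More recently, Jeon \cite{Je} has given a functorial form of the analysis of {\sf KP}.

Much stronger theories have been analyzed without a set parameter. J\"ager and Pohlers \cite{JP} treated {\sf KPi}, Rathjen \cite{R91,R94} treated {\sf KPM} and $\Pi_3$-reflection, and Pohlers and Stegert \cite{PS} and Arai \cite{A10,A20} treated $\Pi_N$-reflection. These analyses concern arithmetic and $L_{\omega_1^{\mathrm{CK}}}$, and do not bound $f(x)$ for sets $x$ of arbitrary rank. Cook and Rathjen mention {\sf KPi} and {\sf KPM} as further candidates for their method, but we know of no analogue of \eqref{old} for any of these theories.

\begin{question}
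Exactly which set-recursive-from-$\omega$ functions are provably total in {\sf KPl}, {\sf KPi}, {\sf KPM} and the theories of $\Pi_N$-reflection?
\end{question}

We answer this for all the theories at once. Write $\T_0={\sf KPl}$, $\T_1={\sf KPi}$, $\T_2={\sf KPM}$, and $\T_N$ for $\Pi_N$-reflection when $N\geq3$. In \S\ref{S:ord} we define notation systems that are primitive recursive in $\omega$ and the rank of $x$. They determine ordinals $\Psi^N_n(x)$. We set up an infinitary proof system in \S\ref{S:RS}, prove a collapsing theorem for it in \S\ref{S:cut}, and embed $\T_N$ into it in \S\ref{S:emb}. The Main Theorem follows in \S\ref{S:main}: each provably total set-recursive-from-$\omega$ function $f$ of $\T_N$ satisfies
\[\exists n\,\forall x\ \ f(x)\in L_{\Psi^N_n(x)}(x).\]
In \S\ref{S:wo} we show that each $\Psi^N_n$ is itself such a function, so the bound is optimal. In \S\ref{S:con} we conclude that \emph{the provably total set-recursive-from-$\omega$ functions of $\T_N$ are exactly the functions primitive recursive in $\omega$ and some $\Psi^N_n$}. We also check there that the case $N=0$ implies \eqref{old}. The metatheory is {\sf ZFC}, with no large cardinals.

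For $x=\emptyset$ the bounds are the known analyses in a different notation. What is new is the treatment of all $x$, the exact classification, and a notation system simple enough for both halves of the analysis to be proved here in full. Many ingredients are borrowed. Operator-controlled derivations and the form of the collapsing theorem are due to Buchholz \cite{Bu}, and their relativization to a set is from \cite{CR,AFJ}. Resolving reflection into iterated reflection of lower complexity is due to Rathjen \cite{R94} and Arai \cite{A14,A20}, and our reflection rule is modeled on that of \cite{A20}. Our pointers and degrees are a variant of the data in Arai's ordinal diagrams \cite{A10}. The ordering by bases and keys resembles that of Taranovsky \cite{Ta}. The well-ordering proof follows Arai's method of non-monotone inductive definitions \cite{A04,A10}, which rests on Richter and Aczel \cite{RA}. In particular, the operator $\GG$, the sets $C^a(X)$ (which go back to Buchholz and Setzer) and the models for Lemmas \ref{branch} and \ref{mono} and for the first step of Lemma \ref{closeW} are found there.

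\section{Preliminaries on Set Theory}
We use the language $\{\in,Ad\}$ and the theory {\sf KPl} of \cite{AFJ}. Bounded quantifiers are primitive, and $a=b$ abbreviates $a\subseteq b\wedge b\subseteq a$. The axioms are the Leibniz principle, Pair, Union, $\Delta_0$-Separation, Infinity, $\in$-induction for all formulas, and the following.
\begin{itemize}
\item[(Ad1)] Each set satisfying $Ad$ is transitive and has $\omega$ as an element.
\item[(Ad2)] The sets satisfying $Ad$ are linearly ordered by $\in$.
\item[(Ad3)] They satisfy Pair, Union, $\Delta_0$-Separation and $\Delta_0$-Collection.
\item[(Lim)] Every set is an element of a set satisfying $Ad$.
\end{itemize}

\begin{definition}
Let $\T_0={\sf KPl}$ and $\T_1={\sf KPl}+\Delta_0$-Collection. For $N\geq2$, let $\T_N$ be {\sf KPl} plus, for every prenex $\Pi_N$ formula $A$,
\[A(\vec a)\to\exists z\,\big(Ad(z)\wedge\vec a\in z\wedge A^z(\vec a)\big).\]
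\end{definition}
Each $\T_N$ is contained in the next. Admissible sets are always assumed to contain $\omega$. We use $\Sigma$-collection, $\Sigma$-replacement and $\Sigma$-recursion in them freely \cite{Ba}. The hierarchy $L_\eta(x)$ starts with $L_0(x)=TC(\{x\})$.

By theorems of Van de Wiele \cite{VdW} and Slaman \cite{Sl}, $f$ is set-recursive-from-$\omega$ if and only if every admissible set is closed under $f$ and one $\Sigma_1$ formula $A_f(x,y)$ of the language $\{\in\}$ defines $f$ in all of them. Provable totality has the meaning it has in the proof of \eqref{old} in \cite{AFJ}.

\begin{definition}
Such an $f$ is \emph{provably total} in $\T$ if $A_f$ can be chosen so that
$\T\vdash Ad(z)\to\forall x\in z\,\exists!y\in z\ A_f^z(x,y)$.
\end{definition}

\section{The Ordinal Notation System}\label{S:ord}
\subsection{Veblen terms}
Let $S$ be a linear order, whose elements we call \emph{atoms}. The \emph{terms} over $S$ are the normal forms built from $0$ and atoms by $+$ and the Veblen function $\varphi$, with atoms treated as strongly critical ordinals (see \cite{Po}). One compares terms and computes with them by reading their finitely many atoms, in order, as $\Gamma_0,\Gamma_1,\dots$. A term is below an atom if and only if all its atoms are. Sums, products, $\varphi$ and Cantor normal forms introduce no new atoms. If $S$ is well-ordered in type $\iota$, the terms have type $\Gamma_\iota$ and the $i$th atom corresponds to $\Gamma_i$.

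\subsection{The relativized system}
Fix $N<\omega$, a number $n\geq1$ and an ordinal $\theta$. The atoms will be the \emph{constants} $g_\beta$ ($\beta\leq\theta$) and $K$, and certain \emph{collapses}. Put $e_0=K+1$ and $e_{m+1}=\omega^{e_m}$.

A collapse $\rho$ is an expression $\psi(\pi,\alpha,\delta)$ or $\psi(\pi,\alpha,\delta;\Lambda)$. Its \emph{parent} is the atom $p_1(\rho)=\pi$, its \emph{argument} is the term $\arg(\rho)=\alpha$, and its \emph{base} is the atom $b(\rho)=\delta$. We put $b(K)=g_\theta$. Collapses of the second form are called \emph{nodes}. The \emph{label} $\Lambda=\langle(p_j(\rho),\xi_j(\rho)):1<j<N\rangle$ of a node consists of atoms $p_j(\rho)$, its \emph{pointers}, and terms $\xi_j(\rho)$, its \emph{degrees}. We use the following notation.
\begin{itemize}
\item $E(\rho)$ is the set of atoms of $\pi,\alpha,\delta$ and of the pointers and degrees.
\item Children, ancestors and descendants are defined from parents. No atom is its own ancestor. If $\sigma$ is an ancestor of $\rho$, then $\arg_\sigma(\rho)$ is the argument of the child of $\sigma$ on the path from $\sigma$ to $\rho$.
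\item $\rho\preceq_j\sigma$ means that zero or more applications of $p_j$ lead from $\rho$ to $\sigma$.
\item For an atom $\delta<K$, the \emph{hull} $B(\gamma,\delta)$ is the least set of atoms that contains the constants and the atoms $\leq\delta$, and contains a collapse $\rho$ whenever $\arg(\rho)<\gamma$ and $E(\rho)\subseteq B(\gamma,\delta)$. A term belongs to a hull if all its atoms do.
\end{itemize}
Informally, a node with $p_j(\rho)=\sigma$ is a copy of $\sigma$ in which $\Pi_{j+1}$-reflection has been traded for $\xi_j(\rho)$ iterations of $\Pi_j$-reflection.

\begin{definition}[Labels]\label{label}
Let $1\leq k<N$ and let $\pi$ be $K$ or a node. A \emph{$k$-label for $(\pi,\alpha,\delta)$} is a sequence $\langle(p_j,\xi_j):k<j<N\rangle$ such that, putting $p_k=\pi$, we have $p_{N-1}=K$ and, for $k<j<N$:
\begin{enumerate}
\item[(a)] either $p_j=p_{j-1}$, or there is a node $\upsilon$ with $p_{j-1}\preceq_j\upsilon$, $p_j=p_j(\upsilon)$ and $\xi_j<\xi_j(\upsilon)$;
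\item[(b)] $\xi_j<e_n$, and $\xi_j$ belongs to $B(\alpha,\delta)$ if $p_j=\pi$, and to $B(\arg_{p_j}(\pi),\delta)$ otherwise.
\end{enumerate}
\end{definition}

\begin{definition}[Collapses]\label{coll}
There are three kinds of collapses $\rho$.
\begin{enumerate}
\item \emph{Successors} $\delta^+=\psi(K,0,\delta)$, where $g_\theta\leq\delta<K$ and $\delta$ is not a child of a successor.
\item \emph{Leaves} $\psi(\pi,\alpha,\delta)$, where $\pi$ is regular, $b(\pi)\leq\delta<\pi$, $0<\alpha<e_n$ and $E(\rho)\subseteq B(\alpha,\delta)$.
\item If $N\geq2$, \emph{nodes} $\psi(\pi,\alpha,\delta;\Lambda)$, where the conditions of Item 2 hold and $\Lambda$ is a $1$-label for $(\pi,\alpha,\delta)$.
\end{enumerate}
The \emph{regular} atoms are the successors, the nodes and, if $N\geq1$, the constant $K$.
\end{definition}
By induction, the pointers of a node are among its ancestors, so (b) makes sense. For a node $\rho$ it says that
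\begin{equation}\label{deg}
\xi_j(\rho)\in B\big(\arg_{p_j(\rho)}(\rho),b(\rho)\big).
\end{equation}
Leaves have no children, and the children of successors are leaves.

\begin{definition}[Order]
The \emph{entry} $\ent(\rho)$ is $(\alpha,\delta)$ for a successor or leaf, and $(\alpha,\delta,0,p_2,\xi_2,\dots,p_{N-1},\xi_{N-1})$ for a node. Entries are ordered lexicographically, with initial segments first. Let $\key(K)$ be the empty sequence, and let $\key(\rho)$ be $\key(p_1(\rho))$ followed by $\ent(\rho)$. Keys are ordered lexicographically, with proper \emph{extensions} first. Define formal Cantor normal forms, with keys as exponents, by
\[o(g_\theta)=0,\qquad o(\rho)=o(b(\rho))+\omega^{\key(\rho)}\quad\text{for $\rho$ a collapse or $K$}.\]
As usual, the last summand absorbs smaller ones. These atoms are ordered by their values under $o$. The other $g_\beta$ precede them, in the order of their indices.
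\end{definition}
These definitions are read as one recursion in $\omega$ stages, starting with the constants. Each stage adds the collapses formed from terms of the previous stage. The last exponent of $o(\rho)$ is $\key(\rho)$, which determines $\rho$. So each stage is linearly ordered and, by induction, its order extends the previous one. The largest atom is $K$. The whole system is primitive recursive in $\theta$ and $\omega$, so it belongs to every admissible set containing $\theta$. The \emph{length} of an atom is its number of symbols when written out in full.

\begin{Lemma}\label{order}
\begin{enumerate}
\item Let $\rho$ be a collapse or $K$. Then $b(\rho)<\rho$, and every atom $\tau$ with $b(\rho)<\tau<\rho$ has $\key(\tau)<\key(\rho)$.
\item A collapse is smaller than its parent. If the parent is a collapse, the child has the larger argument.
\item If $\rho$ is a child of $\pi$ and $b(\tau)<\rho<\tau<\pi$, then $\ent(\rho)<\ent(\tau)$.
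\end{enumerate}
\end{Lemma}
\begin{proof}
1. The first assertion is clear. For the second, $o(\tau)=o(b(\rho))+\eta$ with $0<\eta<\omega^{\key(\rho)}$, and $\key(\tau)$ is the last exponent of $\eta$.

2. Let $\rho$ have parent $\pi$, argument $\alpha$ and base $\delta$. Then $o(\delta)=o(b(\pi))+\eta$ with $\eta<\omega^{\key(\pi)}$. Since $\key(\rho)<\key(\pi)$, we get $o(\rho)<o(\pi)$. The second assertion holds because $\delta<\pi\in B(\alpha,\delta)$.

3. We have $b(\pi)<\tau<\pi$ and $b(\tau)<\rho<\tau$, so $\key(\rho)<\key(\tau)<\key(\pi)$ by Item 1. Hence $\key(\tau)$ extends $\key(\pi)$, and its next entry exceeds $\ent(\rho)$. Entries increase along a key by Item 2.
\end{proof}

\begin{Lemma}[Closure]\label{closure}
Let $\sigma$ be an ancestor of $\rho$ and let $\varepsilon<\rho$ be an atom. Every term of $B(\arg_\sigma(\rho),\varepsilon)$ below $\sigma$ is below $\rho$.
\end{Lemma}
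\begin{proof}
First let $\sigma$ be the parent. Suppose $\tau$ is a shortest atom of the hull with $\rho\leq\tau<\sigma$. Then $\tau$ is a collapse with $\arg(\tau)<\arg(\rho)$, so $\tau\neq\rho$. Also $b(\tau)$ is in the hull, so $b(\tau)<\rho$ by minimality. This contradicts Lemma \ref{order}.3. In general, apply this case at each step of the path from $\sigma$ to $\rho$, along which the arguments increase.
\end{proof}

\begin{Lemma}\label{succ}
\begin{enumerate}
\item Every atom $\tau$ with $\delta<\tau<\delta^+$ is a child of $\delta^+$.
\item For nodes $\rho$ and $2\leq j<N$, if $\rho\preceq_j\sigma$ then $\rho\preceq_{j-1}\sigma$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. We use induction on the sum of the lengths of $\delta$ and $\tau$. We have $\key(\tau)<\key(\delta^+)$. If $\tau$ is not a child of $\delta^+$, its key starts with $(0,\varepsilon)$ for some $\varepsilon<\delta$. Then $\varepsilon<\delta<\tau\leq\varepsilon^+$. By the induction hypothesis $\delta$ is a child of $\varepsilon^+$, which Definition \ref{coll} forbids.

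2. It suffices to show $\rho\preceq_{j-1}p_j(\rho)$, by induction on length. Definition \ref{label}(a) gives $p_{j-1}(\rho)\preceq_jp_j(\rho)$, and the induction hypothesis turns this into $p_{j-1}(\rho)\preceq_{j-1}p_j(\rho)$.
\end{proof}

Thus $\Omega=g_\theta^+$ is the least regular atom, and $\sigma^+$ is the next regular atom after a regular $\sigma<K$. We extend $a^+$ to all terms $a<K$. Let $c$ be the largest of $g_\theta$ and the atoms of $a$. Put $a^+=p_1(c)$ if $c$ is a child of a successor, and $a^+=c^+$ otherwise. Then $a^+$ is a successor above $a$.

\begin{definition}
$\Psi^N_n(x)$ is the order type of the terms below $\Omega$ in the system with parameters $N$, $n$ and $\theta=\rank(x)$. We put $G^N_n(x)=L_{\Psi^N_n(x)}(x)$.
\end{definition}
The terms are well-ordered by Theorem \ref{wo}, whose proof uses nothing from \S\S\ref{S:RS}--\ref{S:main}.

\section{The infinitary proof system}\label{S:RS}
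\begin{convention}
In \S\S\ref{S:RS}--\ref{S:main}, $x$ is a set of rank $\theta$. Each term is identified with the order type of its predecessors, and all ordinals considered are terms. So $g_\beta=\Gamma_\beta$ and $\Omega=\Psi^N_n(x)$.
\end{convention}

\subsection{Names and formulas}
\begin{definition}
The \emph{names} $s$ and their \emph{levels} $|s|$ are as follows.
\begin{itemize}
\item For $u\in TC(\{x\})$, $\bar u$ is a name of level $\rank(u)$.
\item If $\theta<\lambda<K$, $A(v,\vec w)$ is a formula of $\{\in,Ad\}$, and $\vec r$ are names of level below $\lambda$, then $[\lambda,A,\vec r]$ is a name of level $\lambda$.
\end{itemize}
We write $\LL_\lambda$ for $[\lambda,v=v]$.
\end{definition}
The atomic formulas are $s\din t$, $s\approx t$, $Ad(t)$, and $R(\vec s)$ for relations $R$ on names. Their arguments are names or variables. Those of the last kind are called \emph{decided}. Examples are $|s|<|t|$, and $\Reg(t)$, which says that $t$ is $\LL_\kappa$ for a regular $\kappa$. Formulas are built from atomic formulas and their negations by $\wedge$, $\vee$ and quantifiers $Qv<\lambda$ ($\lambda\leq K$) and $Qv<|t|$. These range over the names whose level is below the bound. Negation is defined by duality.

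For a formula $A$ of $\{\in,Ad\}$, the translation $A^\lambda$ bounds the unrestricted quantifiers by $\lambda$, and makes the replacements
\[s\in t\ \mapsto\ \exists v<|t|\,(v\din t\wedge s\approx v),\qquad
\exists v\in t\,F\ \mapsto\ \exists v<|t|\,(v\din t\wedge F)\]
and their duals. For $\Delta_0$ formulas we omit $\lambda$.

\begin{definition}\label{dec}
We assign a disjunction or a conjunction to each sentence. A false decided literal is the empty disjunction. Further,
\begin{align*}
A_0\vee A_1&\simeq\textstyle\bigvee_{i<2}A_i, &
\exists v<\lambda\,F(v)&\simeq\textstyle\bigvee_{|s|<\lambda}F(s),\\
s\approx t&\simeq\textstyle\bigvee\{s\subseteq t\wedge t\subseteq s\}, &
Ad(t)&\simeq\textstyle\bigvee_{\Reg(s),\,|s|\leq|t|}s\approx t.
\end{align*}
The sentence $s\din t$ has the one disjunct $A^\lambda(s,\vec r)$ if $t=[\lambda,A,\vec r]$ and $|s|<\lambda$. It has the one disjunct $\top$, a true decided sentence without arguments, if $s=\bar u$, $t=\bar v$ and $u\in v$. Otherwise it is the empty disjunction. If $A\simeq\bigvee_iA_i$, then $\neg A\simeq\bigwedge_i\neg A_i$.
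\end{definition}
For a name or formula $A$, let $\pr(A)$ be the finite set of ordinals occurring in $A$ as bounds or levels, also inside names. The \emph{level} of a formula is $\lev(A)=\max(\pr(A)\cup\{0\})$. For an index $i$ that is not a name, put $\pr(i)=\emptyset$ and $|i|=0$. In Definition \ref{dec} we always have $|i|\leq\lev(A)$ and $\pr(A_i)\subseteq\pr(A)\cup\pr(i)$.

A \emph{pattern} is an expression $P=Q_1v_1\dots Q_lv_l\,F$ without free variables, in which $F$ is a formula and the $Q_i$ alternate and have no bounds. Its parameters and level are those of $F$. It is $\Pi_k$ if $l<k$, or if $l=k$ and $Q_1=\forall$. The $\Sigma_k$ patterns are defined dually. The sentence $P^\pi$ results from bounding each $Q_i$ by $\pi$, and
\[\Sigma_k(\pi)=\{P^\pi:P\text{ is a $\Sigma_k$ pattern of level below }\pi\}.\]
This set contains all sentences of level below $\pi$. If $P=\forall v\,P'(v)$, put $P[s]=P'(s)$. Otherwise put $P[s]=P$. If $P$ is $\Pi_{k+1}$, then $P[s]$ is $\Sigma_k$.

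\subsection{Operator-controlled derivations}
For $\gamma\geq1$ and a finite set $\Theta$ of ordinals, let
\[\HH_\gamma(\Theta)=\bigcap\{B(\gamma',\delta):\gamma'\geq\gamma,\ \Theta\subseteq B(\gamma',\delta)\}.\]
This is a closure operator in $\Theta$, and it increases with $\gamma$. It contains all ordinals $\leq\theta$, contains an ordinal if and only if it contains its atoms, and is closed under forming collapses with argument below $\gamma$. It is also closed under $b$ and $a\mapsto a^+$, since each $B(\gamma',\delta)$ is. For $a^+$, the only point to check is a child $c\in B(\gamma',\delta)$ of a successor $\varepsilon^+$. If $c>\delta$ then $\varepsilon^+\in E(c)$ is in the hull, and if $c\leq\delta$ then $\varepsilon$ is in the hull.

\begin{definition}
A \emph{reflection datum} consists of a regular \emph{index} $\pi$, an \emph{order} $k\geq1$, an ordinal $\gamma_0$, an atom $\lambda<\pi$, and a $k$-label $\Lambda$ for $(\pi,\gamma_0,\lambda)$. If $k=1$, the label may be omitted. The \emph{targets} of the datum are the descendants $\rho$ of $\pi$ with $\rho>\lambda$ and $\arg_\pi(\rho)\geq\gamma_0$ which, if $\Lambda$ is present, are nodes whose label ends with $\Lambda$. The datum is \emph{fresh} if $\Lambda$ is nonempty and its first pointer is $\pi$.
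\end{definition}

\begin{definition}
For a finite set $\Gamma$ of sentences, $\HH_\gamma[\Theta]\vdash^\alpha_r\Gamma$ holds if $\{\alpha\}\cup\pr(\Gamma)\subseteq\HH_\gamma(\Theta)$ and one of the following rules applies. In the last three, $\alpha_0\in\HH_\gamma(\Theta)\cap\alpha$.
\begin{itemize}
\item[$(\bigwedge)$] $A\simeq\bigwedge_iA_i$ is in $\Gamma$, and for each $i$ there is $\alpha_i<\alpha$ with $\HH_\gamma[\Theta\cup\pr(i)]\vdash^{\alpha_i}_r\Gamma,A_i$.
\item[$(\bigvee)$] $A\simeq\bigvee_iA_i$ is in $\Gamma$, and $\HH_\gamma[\Theta]\vdash^{\alpha_0}_r\Gamma,A_i$ for some $i$ with $\pr(i)\subseteq\HH_\gamma(\Theta)$ and $|i|<\alpha$.
\item[(Cut)] $\HH_\gamma[\Theta]\vdash^{\alpha_0}_r\Gamma,C$ and $\HH_\gamma[\Theta]\vdash^{\alpha_0}_r\Gamma,\neg C$, where $\rk(C)<r$ (see \S\ref{S:rank}).
\item[(Ref)] There are a datum $(\pi,k,\gamma_0,\lambda,\Lambda)$ with $\gamma_0\leq\gamma$ and $\Pi_{k+1}$ patterns $P_1,\dots,P_q$ of level below $\pi$, such that $\pi$, $\lambda$, the ordinals in $\Lambda$ and the $\pr(P_i)$ lie in $\HH_\gamma(\Theta)$, and
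\begin{align*}
\HH_\gamma[\Theta\cup\pr(s)]&\vdash^{\alpha_0}_r\Gamma,P_i[s]^\pi&&\text{for all $i$ and all $|s|<\pi$},\\
\HH_\gamma[\Theta\cup\{\rho\}]&\vdash^{\alpha_0}_r\Gamma,\neg P_1^\rho,\dots,\neg P_q^\rho&&\text{for all targets $\rho$}.
\end{align*}
\end{itemize}
\end{definition}
We call $\alpha$ the \emph{height}. The two families of premises of (Ref) are its \emph{left} and \emph{right} premises. The index, order and freshness of a (Ref) inference are those of its datum. Note that $\Gamma,P^\rho$ follows in at most one step from the sequents $\Gamma,P[s]^\rho$ with $|s|<\rho$.

\section{Cut-elimination}\label{S:cut}
\subsection{The rank of a sentence}\label{S:rank}
Give decided formulas, $\din$, $\approx$ and $Ad$ the types $0,1,2,3$. Let $j(A)$ be the largest type of an atomic subformula of $A$ that has a name of level $\lev(A)$ as an argument, or $0$ if there is none. Let $d(A)$ be the nesting depth of connectives and quantifiers in $A$. Put
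\[\rk(A)=\omega^2\cdot\lev(A)+\omega\cdot j(A)+d(A).\]
Then $\rk(A)\in\HH_1(\pr(A))$. For an atom $\pi$, we have $\rk(A)<\pi$ if and only if $\lev(A)<\pi$. No name has level $K$, so $\rk(A)\leq K+d(A)$.

\begin{Lemma}\label{rank}
In Definition \ref{dec}, $\rk(A_i)<\rk(A)$ and $|i|<\rk(A)$ for every index $i$.
\end{Lemma}
\begin{proof}
The level does not increase, so suppose $\lev(A_i)=\lev(A)$. If $A$ is not a literal, any new name has smaller level. So $j$ does not increase, and $d$ decreases. If $A$ is a literal of type $3$, $2$ or $1$, then $j(A_i)$ is at most $2$, $1$ or $0$ respectively. For the second assertion, a name $i$ has level below $\lev(A)$ except in the case of $Ad$, where $j(A)=3$.
\end{proof}

\subsection{Predicative results}
The transformations in this subsection introduce no new reflection data. They therefore preserve any restriction on indices, orders and freshness.

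\begin{Lemma}\label{basic}
\begin{enumerate}
\item (Weakening) In $\HH_\gamma[\Theta]\vdash^\alpha_r\Gamma$ one may enlarge $\gamma,\Theta,\alpha,r,\Gamma$, provided that $\{\alpha\}\cup\pr(\Gamma)\subseteq\HH_\gamma(\Theta)$ afterwards. One may replace $\Theta\cup Y$ by $\Theta$ if $Y\subseteq\HH_\gamma(\Theta)$.
\item (Inversion) If $A\simeq\bigwedge_iA_i$ and $\HH_\gamma[\Theta]\vdash^\alpha_r\Gamma,A$, then $\HH_\gamma[\Theta\cup\pr(i)]\vdash^\alpha_r\Gamma,A_i$.
\item (Boundedness) If $\HH_\gamma[\Theta]\vdash^\alpha_r\Gamma,\exists v<\pi\,F$ and $\alpha\leq\rho\in\HH_\gamma(\Theta)$, then $\HH_\gamma[\Theta]\vdash^\alpha_r\Gamma,\exists v<\rho\,F$.
\item (Tautology) $\HH_1[\pr(A)]\vdash^{2\cdot\rk(A)}_0A,\neg A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Items 1--3 follow by induction on $\alpha$. In Item 2, when $A$ is principal, use the $i$th premise. In Item 3, a witness $s$ has $|s|<\alpha\leq\rho$. For Item 4 use induction on rank, with $A\simeq\bigvee_iA_i$. From $A_i,\neg A_i$ we get $A,\neg A_i$ with height $\max(2\cdot\rk(A_i),|i|)+1$. This is below $2\cdot\rk(A)$ by Lemma \ref{rank}, so $(\bigwedge)$ applies.
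\end{proof}
We use Weakening without mention. Since (Ref) has no principal formula, cuts of every rank can be eliminated.

\begin{Theorem}[Predicative Cut Elimination]\label{pred}
\begin{enumerate}
\item If $\HH_\gamma[\Theta]\vdash^\alpha_{r+1}\Gamma$, then $\HH_\gamma[\Theta]\vdash^{\omega^\alpha}_r\Gamma$.
\item If $\HH_\gamma[\Theta]\vdash^\alpha_r\Gamma$ and $r\in\HH_\gamma(\Theta)$, then $\HH_\gamma[\Theta]\vdash^{\varphi(r,\alpha)}_0\Gamma$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We first prove Reduction: if $C\simeq\bigvee_iC_i$ has rank at most $r$, $\HH_\gamma[\Theta]\vdash^\alpha_r\Gamma,\neg C$ and $\HH_\gamma[\Theta]\vdash^\beta_r\Gamma',C$, then $\HH_\gamma[\Theta]\vdash^{\alpha+\beta}_r\Gamma,\Gamma'$. Use induction on $\beta$. If $C$ is not principal, apply the induction hypothesis and repeat the last inference. Otherwise the induction hypothesis gives $\Gamma,\Gamma',C_i$ with height $\alpha+\beta_0$, where $\beta_0<\beta$ and $\pr(i)\subseteq\HH_\gamma(\Theta)$. Inversion gives $\Gamma,\neg C_i$, and we cut on $C_i$.

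Item 1 follows by induction on $\alpha$, with Reduction in place of each cut. For Item 2 use induction on $r$, with a side induction on $\alpha$. Only a cut needs attention. Its rank $r_0<r$ lies in $\HH_\gamma(\Theta)$. The side hypothesis and Reduction give $\Gamma$ with cut rank $r_0$ and height $\beta=\varphi(r,\alpha_0)\cdot2$. The main hypothesis gives a cut-free derivation of height $\varphi(r_0,\beta)<\varphi(r,\alpha)$.
\end{proof}

\subsection{Lowering the order of reflection}
\begin{definition}
Let $\pi$ be regular and $1\leq\gamma<e_n$. We call $\Theta$ \emph{$(\gamma,\pi)$-good}, with \emph{witness} $\delta$, if $\delta<\pi$ is an atom, $\gamma,\pi,\delta\in\HH_\gamma(\Theta)$, and $\Theta\subseteq B(\gamma,\delta)$.
\end{definition}
Then $\HH_\gamma(\Theta)\subseteq B(\gamma,\delta)$. Goodness is preserved by each of the following changes:
\begin{itemize}
\item adding a finite $Y\subseteq\pi$ to $\Theta$, the new witness being the largest of $\delta$ and the atoms of $Y$;
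\item raising $\gamma$ to any $\gamma'<e_n$ with $\gamma'\in\HH_{\gamma'}(\Theta)$;
\item raising $\pi$ to any regular atom in $\HH_\gamma(\Theta)$.
\end{itemize}

A \emph{$(\sigma,k)$-derivation} is one in which all cuts have level below $\sigma$, all indices are at most $\sigma$, all inferences of index $\sigma$ have order at most $k$, and any fresh inference has index $\sigma$ and order exactly $k$. Put $h_\sigma(\alpha)=\omega^{\sigma+1+\alpha}$.

\begin{Lemma}\label{lower}
Let $1\leq k\leq N-2$, let $\Theta$ be $(\gamma,\sigma)$-good, and let $\Gamma\subseteq\Sigma_{k+1}(\sigma)$ and $\alpha<e_n$. If $\HH_\gamma[\Theta]\vdash^\alpha_\sigma\Gamma$ by a $(\sigma,k+1)$-derivation, then $\HH_\gamma[\Theta]\vdash^{h_\sigma(\alpha)}_\sigma\Gamma$ by a $(\sigma,k)$-derivation.
\end{Lemma}
\begin{proof}
Write $h=h_\sigma$. Let $\Gamma^\rho$ result from replacing each $P^\sigma\in\Gamma$ by $P^\rho$. The lemma is the case $\rho=\sigma$ of the following claim.
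\begin{claim}
Assume the hypotheses of the lemma, with witness $\delta$. Let $\rho=\sigma$, or let $\rho>\delta$ be a node with $p_{k+1}(\rho)=\sigma$, $\xi_{k+1}(\rho)\geq\alpha$ and $\arg_\sigma(\rho)\geq\gamma$. Then $\HH_\gamma[\Theta\cup\{\rho\}]\vdash^{h(\alpha)}_\sigma\Gamma^\rho$ by a $(\sigma,k)$-derivation.
\end{claim}
We use induction on $\alpha$, for all $\Theta,\delta,\Gamma,\rho$. By Lemma \ref{closure},
\begin{equation}\label{small}
\HH_\gamma(\Theta)\cap\sigma\subseteq\rho.
\end{equation}
If $Y\subseteq\rho$ is finite, then $\Theta\cup Y$ is good with a witness below $\rho$. So the induction hypothesis applies at $\rho$ to each premise whose added parameters are below $\rho$.

Case 1. The last inference is $(\bigwedge)$ or $(\bigvee)$ on a sentence of level below $\sigma$, a cut, or (Ref) with index below $\sigma$. By \eqref{small}, that level or index is below $\rho$, and hence so are all added parameters. Apply the induction hypothesis and repeat the inference.

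Case 2. The last inference introduces a quantifier bounded by $\sigma$. For $\forall$, keep only the premises with $|s|<\rho$. For $\exists$, the witness has level below $\rho$ by \eqref{small}. Apply the induction hypothesis and introduce the quantifier with bound $\rho$.

Case 3. The last inference is (Ref) with datum $(\sigma,j,\gamma_0,\lambda,\Lambda)$ and $j\leq k$. It is not fresh. We check that $(\rho,j,\gamma_0,\lambda,\Lambda)$ is a datum that is not fresh, and that its targets are targets of the old datum. We may assume $\rho<\sigma$. By \eqref{small}, $\lambda$ and the levels of the patterns are below $\rho$. If $\Lambda$ is present, it is nonempty, and its first pair satisfies the second alternative of Definition \ref{label}(a) with some $\upsilon$ such that $\sigma\preceq_{j+1}\upsilon$. Lemma \ref{succ}.2 gives $\rho\preceq_{j+1}\sigma$, so the same $\upsilon$ works for $\rho$. Every pointer $p$ of $\Lambda$ is an ancestor of $\sigma$, and $\arg_p(\rho)=\arg_p(\sigma)$, so (b) is unchanged. A new target $\tau$ has $\arg_\sigma(\tau)=\arg_\sigma(\rho)\geq\gamma\geq\gamma_0$, so it is an old target. Now apply the induction hypothesis to the left premises with $|s|<\rho$ and to the right premises for the new targets. Conclude by (Ref) with the new datum.

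Case 4. The last inference is (Ref) with datum $(\sigma,k+1,\gamma_0,\lambda,\Lambda)$, patterns $P_1,\dots,P_q$, and premises of height $\alpha_0$. Let $\lambda'=\max(\lambda,\delta)$, which is below $\rho$. Let $\Lambda'$ be the pair $(\sigma,\alpha_0)$ followed by $\Lambda$. This is a $k$-label for $(\rho,\gamma,\lambda')$. Indeed, its first pair satisfies (a) by the first alternative if $\rho=\sigma$, and by the second with $\upsilon=\rho$ otherwise. For (b), the degrees with pointer $\sigma$ lie in $B(\gamma,\lambda')$, and $\gamma\leq\arg_\sigma(\rho)$ if $\rho<\sigma$. The condition on the other degrees is inherited from $\Lambda$.

Let $\tau$ be a target of the datum $(\rho,k,\gamma,\lambda',\Lambda')$. Then $\tau$ is a target of the old datum, and
\[\tau>\delta,\qquad p_{k+1}(\tau)=\sigma,\qquad\xi_{k+1}(\tau)=\alpha_0,\qquad\arg_\sigma(\tau)\geq\gamma.\]
So the induction hypothesis applies \emph{at $\tau$} to the left premises with $|s|<\tau$. It gives $\Gamma^\tau,P_i[s]^\tau$, and hence $\Gamma^\tau,P_i^\tau$. Applied \emph{at $\rho$} to the right premise for $\tau$, it gives $\Gamma^\rho,\neg P_1^\tau,\dots,\neg P_q^\tau$. After $q$ cuts of level below $\sigma$ we have
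\[\HH_\gamma[\Theta\cup\{\rho,\tau\}]\vdash^{h(\alpha_0)+q+1}_\sigma\Gamma^\rho,\Gamma^\tau.\]
These are the right premises of (Ref) for the new datum and the $\Pi_{k+1}$ patterns $\neg P$ with $P^\sigma\in\Gamma$. The left premises $\Gamma^\rho,(\neg P)[s]^\rho$ follow from Tautology and Inversion, with height below $\sigma\cdot\omega\leq h(\alpha_0)$. So we obtain $\Gamma^\rho$ with height $h(\alpha)$. The new inference has order $k$, and it is fresh only if $\rho=\sigma$.
\end{proof}

\subsection{The Collapsing Theorem}
Write $\HH_\gamma[\Theta]\Vdash_\pi\Gamma$ if $\HH_\gamma[\Theta]\vdash^\beta_0\Gamma$ for some $\beta<\pi$, by a derivation with all indices below $\pi$ and no fresh inferences. By Theorem \ref{pred}.2, this relation is closed under cuts of level below $\pi$.

\begin{Lemma}\label{child}
Let $\Theta$ be $(\gamma,\pi)$-good. There is a child $\rho\in\HH_{\gamma+1}(\Theta)$ of $\pi$, with argument $\gamma$, such that $\HH_\gamma(\Theta\cup Y)\cap\pi\subseteq\rho$ for all finite $Y\subseteq\rho$. Given a datum $(\pi,1,\gamma_0,\lambda,\Lambda)$ with $\gamma_0\leq\gamma$ and with $\lambda,\Lambda$ in $\HH_\gamma(\Theta)$, we can take $\rho$ to be one of its targets.
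\end{Lemma}
\begin{proof}
Let $\delta$ be the largest of the witness, $b(\pi)$ and, if given, $\lambda$. Since $\delta\in\HH_\gamma(\Theta)\subseteq B(\gamma,\delta)$, we can form $\rho=\psi(\pi,\gamma,\delta)$, or $\rho=\psi(\pi,\gamma,\delta;\Lambda)$ if a label is given, and $\rho\in\HH_{\gamma+1}(\Theta)$. For finite $Y\subseteq\rho$ there is an atom $\varepsilon<\rho$ with $\HH_\gamma(\Theta\cup Y)\subseteq B(\gamma,\varepsilon)$. Apply Lemma \ref{closure}.
\end{proof}

An inference is \emph{below $\pi$} if it is $(\bigwedge)$, $(\bigvee)$, a cut of level below $\pi$, or a (Ref) of index below $\pi$ that is not fresh. If its conclusion is contained in $\Sigma_1(\pi)$, then so are its premises $\Gamma_i$, and the sets $Y_i$ of parameters added in the premises are contained in $\pi$.

\begin{Lemma}\label{repeat}
Let $\Theta$ be $(\gamma,\pi)$-good. Consider an inference below $\pi$, controlled by $\HH_\gamma[\Theta]$, with conclusion $\Gamma\subseteq\Sigma_1(\pi)$. If $\HH_\gamma[\Theta\cup Y_i]\Vdash_\pi\Gamma_i$ for all its premises, then $\HH_{\gamma+1}[\Theta]\Vdash_\pi\Gamma$.
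\end{Lemma}
\begin{proof}
Take $\rho$ from Lemma \ref{child}. Parameters are added only by $(\bigwedge)$ and (Ref). They are bounded by the level of the principal formula or by the index, and this bound lies in $\HH_\gamma(\Theta)\cap\pi$. Hence $Y_i\subseteq\rho$, and so the heights of the given derivations are below $\rho$. The witness of a $(\bigvee)$ also has level below $\rho$. Raise all the heights to $\rho$ and repeat the inference with height $\rho+1$. If it is a cut, eliminate it.
\end{proof}

\begin{Lemma}\label{pi2}
Let $\Theta$ be $(\gamma,\sigma)$-good, $\Gamma\subseteq\Sigma_1(\sigma)$ and $\gamma+\omega^\alpha<e_n$. If $\HH_\gamma[\Theta]\vdash^\alpha_\sigma\Gamma$ by a $(\sigma,1)$-derivation, then $\HH_{\gamma+\omega^\alpha+1}[\Theta]\Vdash_\sigma\Gamma$.
\end{Lemma}
\begin{proof}
We use induction on $\alpha$. If the last inference is below $\sigma$, apply the induction hypothesis and then Lemma \ref{repeat} with $\gamma+\omega^\alpha$ in place of $\gamma$.

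Otherwise it is (Ref) of index $\sigma$ and order $1$. Put $\gamma_1=\gamma+\omega^{\alpha_0}+1$. The induction hypothesis gives
\[\HH_{\gamma_1}[\Theta\cup\pr(s)]\Vdash_\sigma\Gamma,P_i[s]^\sigma\qquad\text{for }|s|<\sigma.\]
Take a target $\rho\in\HH_{\gamma_1+1}(\Theta)$ from Lemma \ref{child} for $\gamma_1$. When $|s|<\rho$, these derivations have height below $\rho$. Boundedness gives $\Gamma,P_i[s]^\rho$, and so $\HH_{\gamma_1+1}[\Theta]\Vdash_\sigma\Gamma,P_i^\rho$.

The right premise for $\rho$ is controlled by $\HH_{\gamma_1+1}[\Theta]$. The induction hypothesis, with $\gamma_1+1$ in place of $\gamma$, gives
\[\HH_{\gamma_2}[\Theta]\Vdash_\sigma\Gamma,\neg P_1^\rho,\dots,\neg P_q^\rho,\qquad\gamma_2=\gamma_1+1+\omega^{\alpha_0}+1<\gamma+\omega^\alpha.\]
We finish with $q$ cuts of level below $\sigma$.
\end{proof}

\begin{corollary}\label{remove}
Let $\Theta$ be $(\gamma,\sigma)$-good and $\Gamma\subseteq\Sigma_1(\sigma)$. Suppose $\HH_\gamma[\Theta]\vdash^\alpha_\sigma\Gamma$ with all indices at most $\sigma$ and no fresh inferences. Let $\beta=h_\sigma^N(\alpha)$, the $N$th iterate. If $\gamma+\omega^\beta<e_n$, then $\HH_{\gamma+\omega^\beta+1}[\Theta]\Vdash_\sigma\Gamma$.
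\end{corollary}
\begin{proof}
We have a $(\sigma,\max(1,N-1))$-derivation. Apply Lemma \ref{lower} for $k=N-2,\dots,1$, raise the height to $\beta$, and apply Lemma \ref{pi2}.
\end{proof}

\begin{Theorem}[Collapsing Theorem]\label{collapse}
Let $\Theta$ be $(\gamma,\pi)$-good, let $\Gamma\subseteq\Sigma_1(\pi)$, and let $\mu\in\HH_\gamma(\Theta)$ be regular or $K$. Suppose $\HH_\gamma[\Theta]\vdash^\alpha_r\Gamma$ with all indices below $\mu$ and no fresh inferences, where $r=0$ or $r=\mu=K$. If $\hat\alpha=\gamma+\omega^{\mu+\alpha}<e_n$, then $\HH_{\hat\alpha+1}[\Theta]\Vdash_\pi\Gamma$.
\end{Theorem}
\begin{proof}
We use induction on $\mu$, with a side induction on $\alpha$, for all the other parameters. If the last inference is below $\pi$, apply the side hypothesis and then Lemma \ref{repeat} with $\hat\alpha$ in place of $\gamma$.

Otherwise it is a cut of level $\nu$ or a (Ref) of index $\nu$, where $\pi\leq\nu<K$ and $\nu\in\HH_\gamma(\Theta)$. Its premises have a common height $\alpha_0\in\HH_\gamma(\Theta)$. The inference is below $\nu^+$, the set $\Theta$ is $(\gamma,\nu^+)$-good, and $\Gamma\subseteq\Sigma_1(\nu^+)$. The side hypothesis at $\nu^+$ and Lemma \ref{repeat} give
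\[\HH_{\gamma_1}[\Theta]\Vdash_{\nu^+}\Gamma,\qquad\gamma_1=\gamma+\omega^{\mu+\alpha_0}+2.\]
In the case of a cut we have $\mu=K$, and we put $\sigma=\nu^+$ and $\gamma_2=\gamma_1$. In the case of (Ref), put $\sigma=\nu$. Then $\nu^+\leq\mu$, and all indices in the new derivation are at most $\sigma$. Apply Corollary \ref{remove} to it, and put $\gamma_2=\gamma_1+\omega^\beta+1$ for the resulting $\beta\in\HH_{\gamma_1}(\Theta)\cap\nu^+$.

In both cases $\sigma<\mu$ is regular, $\gamma_2<\hat\alpha$, and $\HH_{\gamma_2}[\Theta]\Vdash_\sigma\Gamma$, with some height $\alpha'<\sigma$. Moreover $\Theta$ is $(\gamma_2,\pi)$-good. Since $\sigma+\alpha'<\mu$, we have $\gamma_2+\omega^{\sigma+\alpha'}<\hat\alpha$. The main hypothesis, with $\sigma$ in place of $\mu$, completes the proof.
\end{proof}

\section{Embedding \texorpdfstring{$\T_N$}{TN} into the infinitary system}\label{S:emb}
In this section, formulas with free variables contain no names and no ordinal bound other than $K$, and their decided relations are defined uniformly in $x$ and $n$. We treat them as first-order formulas, writing $Qv$ for $Qv<K$.

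\begin{definition}
A finite set $\Gamma(\vec u)$ of such formulas is \emph{valid} if there is $m<\omega$, independent of $x$ and $n$, such that
$\HH_1[\pr(\vec s)]\vdash^{K\cdot m}_{K+m}\Gamma(\vec s)$
without fresh inferences, for all names $\vec s$.
\end{definition}

\begin{Lemma}\label{logic}
First-order consequences of valid formulas are valid.
\end{Lemma}
\begin{proof}
Use induction on a Tait-style proof. Logical axioms are valid by Tautology. Each rule is matched by one use of $(\bigwedge)$, $(\bigvee)$ or (Cut). Eigenvariables range over all names, and other variables that disappear are replaced by $\bar\emptyset$. The instances of a cut formula $C$ have rank at most $K+d(C)$.
\end{proof}

\begin{Lemma}\label{valid}
The following are valid.
\begin{enumerate}
\item Boolean combinations of decided formulas that hold of all names. Also $\exists v\,R(\vec u,v)$, if for all $\vec s$ there is $t$ with $R(\vec s,t)$ and $\pr(t)\subseteq\HH_1(\pr(\vec s))$.
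\item The formulas $u\din v\to|u|<|v|$ and $u\approx v\leftrightarrow u\subseteq v\wedge v\subseteq u$, and
\begin{gather*}
\exists v<|u|\,F\leftrightarrow\exists v\,(|v|<|u|\wedge F),\qquad
Ad(u)\leftrightarrow\exists v\,(\Reg(v)\wedge|v|\leq|u|\wedge v\approx u),\\
\text{``$v$ has the form $[\lambda,A,\vec w]$''}\wedge|u|<|v|\to\big(u\din v\leftrightarrow A(u,\vec w)\big)\quad\text{for $A\in\Delta_0$}.
\end{gather*}
\item Induction on levels: $\forall u\,(\forall v<|u|\,F(v)\to F(u))\to\forall u\,F(u)$.
\item For a $\Pi_2$ formula $A(\vec w)$,
\[|\vec w|<\pi\wedge A^\pi\to\exists y<\pi\,\big(\text{``$y$ is some $\LL_\rho$''}\wedge|\vec w|<|y|\wedge A^{|y|}\big).\]
Here $\pi$ is $|z|$ under the hypothesis $\Reg(z)$, or $\pi=K$ and $N\geq1$. If $\pi=K$ and $N\geq2$, then $A$ may be $\Pi_N$, and we may add $\Reg(y)$ to the conclusion.
\end{enumerate}
\end{Lemma}
\begin{proof}
Items 1 and 2 follow from true decided literals and Tautology by a fixed number of uses of $(\bigwedge)$ and $(\bigvee)$, as prescribed by Definition \ref{dec}.

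3. Let $H$ be the hypothesis. By induction on $|s|$ we derive $\neg H,F(s)$ with height $K\cdot2+\omega\cdot|s|+2$, with $\pr(s)$ added to the operator. The induction hypothesis and $(\bigwedge)$ give $\neg H,\forall v<|s|\,F(v)$ with height $K\cdot2+\omega\cdot|s|$. Combine this with the tautology $\neg F(s),F(s)$ by $(\bigwedge)$, and use $s$ as a witness for $\neg H$. All these heights are below $K\cdot3$, and three more inferences finish the derivation.

4. Substitute names. We may assume that the decided hypotheses are true. Let $\lambda$ be the largest of $g_\theta$ and the atoms of $|\vec w|$. Use (Ref) for the pattern $A$, with index $\pi$ and $\gamma_0=1$. Take order $1$ and no label for the first assertion. For the second, take order $N-1$ and the empty label, so that all targets are regular. The left premises $\neg A^\pi,A[s]^\pi$ come from Tautology and Inversion. The right premise for $\rho$ comes from $\neg A^\rho,A^\rho$, with the witness $y=\LL_\rho$. All premises have height at most $K\cdot2$.
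\end{proof}

\begin{Theorem}[Embedding]\label{embed}
If $\T_N\vdash A$, then $A^K$ is valid.
\end{Theorem}
\begin{proof}
By Lemma \ref{logic}, we may argue in first-order logic from Lemma \ref{valid}.

The relation $\approx$ is equivalent to the translation of $=$, so it is symmetric. It is reflexive by induction on levels. It is transitive by induction on the level of the middle name: if $r\approx s\approx t$ and $u\din r$, there are $v\din s$ and $w\din t$ with $u\approx v\approx w$, so $u\approx w$. Thus $r\subseteq t$, and symmetrically $t\subseteq r$. It follows that $\approx$ is a congruence for $\in$, that $u\din t$ implies $u\in t$, and that $u\din\LL_\lambda$ is equivalent to $|u|<\lambda$.

No $t$ satisfies $t\in t$, since then $v\in v$ for some $v$ of smaller level. So $\LL_\kappa\approx t$ implies $\kappa\leq|t|$. Hence $Ad(t)$ is equivalent to $\exists v\,(\Reg(v)\wedge v\approx t)$, and $\approx$ is a congruence for $Ad$ too. By induction on formulas, the Leibniz principle holds and the translated bounded quantifiers have their usual meaning. Induction on levels gives $\in$-induction.

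Given finitely many parameters, let $\lambda$ be the successor of the maximum of $\theta$ and their levels. Then $\LL_\lambda$ witnesses Pair and Union, and $[\lambda,v\in a\wedge A(v,\vec w),a,\vec w]$ witnesses $\Delta_0$-Separation. These names exist by Lemma \ref{valid}.1. Their level is below every regular $\kappa$ that exceeds the levels of the parameters, so the three axioms also hold in each such $\LL_\kappa$.

Consider $w=[\theta+\omega,\text{``$v$ is a natural number''}]$. It contains the empty set, which has a name of level $\theta+1$. It is closed under successor, since $v\cup\{v\}$ has a name of level $\max(\theta,|v|)+1$. So $w$ is $\omega$. This gives Infinity, and it gives (Ad1) because $|w|<\Omega$ and each $\LL_\kappa$ is transitive. Comparing levels gives (Ad2). The name $\LL_{|u|^+}$ witnesses (Lim) for $u$.

Lemma \ref{valid}.4, applied to $\forall u\,\exists v\,(u\in a\to A(u,v))$, gives $\Delta_0$-Collection in $\LL_\kappa$ for regular $\kappa$. This completes (Ad3). It also gives $\Delta_0$-Collection in the universe when $N\geq1$. Its last assertion gives $\Pi_N$-reflection when $N\geq2$.
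\end{proof}

\section{The total set-recursive-from-\texorpdfstring{$\omega$}{omega} functions of \texorpdfstring{$\T_N$}{TN}}\label{S:main}
\begin{Theorem}[Main Theorem]\label{main}
Let $N<\omega$, and let $f$ be a set-recursive-from-$\omega$ function that is provably total in $\T_N$ by way of $A_f$. There is $n$ such that, for every set $x$,
\[f(x)\in G^N_n(x)\qquad\text{and}\qquad G^N_n(x)\vDash A_f(x,f(x)).\]
\end{Theorem}
\begin{proof}
Write $A_f$ as $\exists w\,A_0(u,y,w)$ with $A_0\in\Delta_0$, and let $F(u,v)$ be $\exists y,w\in v\ A_0(u,y,w)$. Then $\T_N$ proves $Ad(z)\wedge u\in z\to\exists v\in z\,F(u,v)$. By Theorem \ref{embed}, the sequent
\[\neg\Reg(z),\quad\neg(|u|<|z|),\quad\exists v<|z|\,F(u,v)\]
is valid. Substitute $\LL_\Omega$ and $\bar x$, whose parameters lie in $\HH_1(\emptyset)$, and cut the two false literals. Then apply Theorem \ref{pred}.1 finitely many times. For $\Gamma=\{\exists v<\Omega\,F(\bar x,v)\}$ we get
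\[\HH_1[\emptyset]\vdash^\alpha_K\Gamma\]
without fresh inferences. Here $\alpha$ is a finite tower of powers of $\omega$ over some $K\cdot m$. As a term, it depends on neither $x$ nor $n$. Choose $l\geq1$ with $\beta=h_K^N(\alpha)<e_l$, and put $n=l+1$. This choice does not depend on $x$.

If $N\geq1$, Corollary \ref{remove} with $\sigma=K$ gives $\HH_\gamma[\emptyset]\Vdash_K\Gamma$ for $\gamma=1+\omega^\beta+1$. If $N=0$, then $K$ is not an index, and we keep the derivation and put $\gamma=1$. In both cases the height $\alpha'$ satisfies $K+\alpha'<e_l$, so $\gamma+\omega^{K+\alpha'}<e_n$. The empty set is $(\gamma,\Omega)$-good with witness $g_\theta$. Theorem \ref{collapse} with $\mu=K$ gives a cut-free derivation of $\Gamma$ with all indices below $\Omega$. There are no regular atoms below $\Omega$, so it uses only $(\bigwedge)$ and $(\bigvee)$.

Define truth of sentences from Definition \ref{dec}, by recursion on rank. These two rules are sound, so $F(\bar x,s)$ is true for some name $s$ with $|s|<\Omega$. Put $\mathrm{val}(t)=\{\mathrm{val}(r):r\din t\text{ is true}\}$, so that $\mathrm{val}(\bar u)=u$. By induction on levels, $r\approx t$ is true if and only if $\mathrm{val}(r)=\mathrm{val}(t)$. Also $Ad(t)$ is false when $|t|<\Omega$. So for $\lambda\leq\Omega$, the translation $A^\lambda$ expresses satisfaction in the set of values of names of level below $\lambda$, with $Ad$ empty. By induction on $\eta$, this set is $L_\eta(x)$ when $\lambda=\theta+1+\eta$.

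Hence $\mathrm{val}(s)\in L_\Omega(x)=G^N_n(x)$, and $\mathrm{val}(s)$ has elements $y,w$ with $A_0(x,y,w)$. Since $A_f$ defines $f$, we have $y=f(x)$.
\end{proof}

\section{The well-ordering and totality proofs}\label{S:wo}
We now treat terms as syntactic objects again. Fix $N$ and $n$, argue in $\T_N$, and let $\theta$ be any ordinal. Within $\T_N$, ``admissible'' means ``satisfying $Ad$''. The plan is to enumerate a class $W$ of collapses in increasing order, and then to show that no collapse is left out.

\subsection{Choosing the next collapse}
Let $X$ be a set or a definable class of collapses, and let $X^*$ be $X$ together with the constants.

\begin{definition}
For a collapse $a$, let $C^a(X)$ be generated from the constants and the members of $X$ below $a$ by the following rule: a collapse $\tau$ with $p_1(\tau)>a$ belongs to $C^a(X)$ if $E(\tau)\subseteq C^a(X)$. Put
\begin{align*}
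\GG(X)&=\{a:a\in C^a(X),\text{ and every collapse $\tau<a$ in $C^a(X)$ is in }X\},\\
Z(X)&=\{a\in\GG(X):a\text{ is above all members of }X\}.
\end{align*}
\end{definition}
Whether $a\in\GG(X)$ depends only on the part of $X$ below $a$. We will use the following immediate fact in several inductions on length.
\begin{itemize}
\item[$(*)$] If $\varepsilon<a\leq\tau$ and $\tau$ is a collapse in $C^a(X)\cap B(\beta,\varepsilon)$, then $\arg(\tau)<\beta$ and $E(\tau)\subseteq C^a(X)\cap B(\beta,\varepsilon)$.
\end{itemize}
A \emph{$j$-branch} is a finite or infinite sequence $K=\tau_0,\tau_1,\dots$ with $p_j(\tau_{i+1})=\tau_i$.

\begin{Lemma}\label{branch}
$Z_1(X)=Z(X)\cup\{K\}$ is a $1$-branch.
\end{Lemma}
\begin{proof}
Let $a\in Z(X)$ have parent $\pi$. We show that $\pi$ is the next element of $Z_1(X)$ above $a$. Let $c$ be a collapse with $a\leq c\leq\pi$. By induction on length, each atom $\tau$ of $C^a(X)\cap B(\arg(a),b(a))$ lies in $C^c(X)$. Indeed, if $\tau<a$ then $\tau\in X^*$. If $\tau\geq a$ is a collapse, then $\tau\geq\pi$ by Lemma \ref{closure}, so $p_1(\tau)>c$, and we use $(*)$. In particular, $E(a)\subseteq C^c(X)$. If $a<c<\pi$, it follows that $a\in C^c(X)\setminus X$, so $c\notin\GG(X)$.

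Now suppose $\pi\neq K$. Taking $c=\pi$ gives $\pi\in C^\pi(X)$. If $\pi\notin Z(X)$, let $\tau<\pi$ be a shortest collapse in $C^\pi(X)\setminus X$. Then $p_1(\tau)>\pi$, and $b(\tau)\in X^*$ by minimality. Since $C^\pi(X)\subseteq C^a(X)$, we have $\tau\geq a$, and $\tau\neq a$ because their parents differ. Thus $b(\tau)<a<\tau<\pi$ and $b(\pi)<\tau<\pi<p_1(\tau)$. Two uses of Lemma \ref{order}.3 give $\ent(a)<\ent(\tau)<\ent(\pi)$, contrary to Lemma \ref{order}.2.
\end{proof}

This branch may be infinite. To choose an element from it, we thin it out. For $2\leq j<N$, let
\[Z_j(X)=\{\sigma\in Z_{j-1}(X):\tau\preceq_j\sigma\text{ for all $\tau<\sigma$ in }Z_{j-1}(X)\}.\]

\begin{Lemma}\label{select}
Some $Z_k(X)$ with $k\leq\max(1,N-1)$ has a least element. Take the least such $k$, and call that element $\sel(X)$. If $k\geq2$, then
\[\{\xi_k(\upsilon):\upsilon\in Z(X),\ p_k(\upsilon)=\sel(X)\}\]
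contains a definable infinite descending sequence. If $k=N-1\geq2$, then $\sel(X)=K$.
\end{Lemma}
\begin{proof}
If $N\leq2$, every child of a collapse is a leaf, so $Z_1(X)$ is finite. Let $2\leq j<N$, and suppose that $Z_{j-1}(X)$ is an infinite $(j-1)$-branch $\tau_0,\tau_1,\dots$. All its members other than $K$ are nodes. Put $S_i=\{\sigma:\tau_i\preceq_j\sigma\}$. By Definition \ref{label}(a), $p_j(\tau_{i+1})\in S_i$, so
\[S_{i+1}=\{\tau_{i+1}\}\cup\{\sigma\in S_i:\sigma\geq p_j(\tau_{i+1})\}.\]
Thus the $S_i$ behave like a stack. The atom $\tau_i$ enters at time $i$ and never returns once removed. While it is present, all of $S_i$ is present. The class $Z_j(X)$ consists of the $\tau_i$ that are never removed, so it is a $j$-branch. If $j=N-1$ it is $\{K\}$, because $p_{N-1}$ always has the value $K$. This proves the first and last assertions.

Suppose $Z_j(X)$ has a least element $\sigma=\tau_i$. For $l>i$, let $\upsilon_l$ be the unique member of $S_l$ with $p_j(\upsilon_l)=\sigma$. Each $\upsilon_l$ is eventually removed, so $\upsilon_{l+1}\neq\upsilon_l$ for infinitely many $l$. For such $l$ we have $\upsilon_{l+1}=\tau_{l+1}$ and $p_j(\tau_{l+1})=\sigma\neq\tau_l=p_{j-1}(\tau_{l+1})$. So the second alternative of Definition \ref{label}(a) holds, necessarily with $\upsilon=\upsilon_l$. Therefore $\xi_j(\upsilon_{l+1})<\xi_j(\upsilon_l)$.
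\end{proof}

\begin{definition}
Let $X_0=\emptyset$ and $X_{\eta+1}=X_\eta\cup(\{\sel(X_\eta)\}\setminus\{K\})$, and take unions at limits. Put $W=\bigcup_{\eta\in\mathrm{Ord}}X_\eta$. For an admissible $z\ni\theta$, put $W^z=X_{z\cap\mathrm{Ord}}$.
\end{definition}
The quantifiers in the definition of $\sel$ range over atoms and finite sequences of atoms. So the recursion can be carried out, with the same result, in any admissible set containing $\theta$ and $\eta$. Thus $W$ is $\Sigma_1$, and its definition relativized to $z$ defines $W^z$. Collapses enter $W$ in increasing order. Hence each $X_\eta$ is an initial segment of $W$, and $W\subseteq\GG(W)$. Since $C^a$ is finitary, it commutes with the unions in this definition.

\begin{Lemma}\label{TI}
The terms below $K$ with atoms in $W^*$ embed definably into the ordinals. Transfinite induction holds, for all formulas, along the terms below $e_n$ with atoms in $W^*$.
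\end{Lemma}
\begin{proof}
Send $g_\beta$ to $\Gamma_\beta$ and the element of $X_{\eta+1}\setminus X_\eta$ to $\Gamma_{\theta+1+\eta}$, and evaluate terms. This embedding and $\in$-induction give transfinite induction up to $e_0$. The terms with atoms in $W^*$ are closed under $+$, under $\alpha\mapsto\omega^\alpha$, and under passing to the exponents of a Cantor normal form. So Gentzen's argument applies to them (see \cite{Po}): if $U$ is progressive, then so is $\{\beta:\forall\alpha\,(\alpha\subseteq U\to\alpha+\omega^\beta\subseteq U)\}$. It carries the schema from $e_m$ to $e_{m+1}$, and we apply it $n$ times.
\end{proof}

\subsection{The use of reflection}
\begin{Lemma}\label{empty}
$Z(W)=\emptyset$.
\end{Lemma}
\begin{proof}
Suppose not. With the notation system as a parameter, ``$\tau\in C^a(W)$'' is $\Sigma_1$, so ``$a\in Z(W)$'' is $\Pi_2$. By induction on $j$, ``$a\in Z_j(W)$'' is $\Pi_{j+1}$. Relativized to an admissible $z\ni\theta$, these formulas define $Z(W^z)$ and $Z_j(W^z)$.

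Case 1: $N\geq3$. Let $\sigma=\sel(W)$, with $k$ as in Lemma \ref{select}. We claim that $\sigma\neq K$. This is clear if $k=1$. Let $k\geq2$, and let $\upsilon\in Z(W)$ have $p_k(\upsilon)=K$. By \eqref{deg} and Lemma \ref{closure}, the atoms of $\xi_k(\upsilon)$ other than $K$ are below $\upsilon$. They lie in $C^\upsilon(W)$, and hence in $W^*$. So $\sigma=K$ would contradict Lemmas \ref{select} and \ref{TI}.

It follows that $\sigma\in Z(W)$ and $k\leq N-2$. The statement
\begin{center}
``$\sigma$ is least in $Z_k(W)$, and $Z_j(W)$ has no least element for $j<k$''
\end{center}
is $\Pi_{k+2}$, hence $\Pi_N$. Reflect it to an admissible $z$. Then $\sel(W^z)=\sigma$, so $\sigma\in W$. This contradicts $\sigma\in Z(W)$.

Case 2: $N\leq2$. Let $z\ni\theta$ be admissible. We first show that $Z(W^z)$ contains no leaf $a$. Otherwise take $\eta_0\in z$ with $a\in C^a(X_{\eta_0})$. By $\Sigma$-collection in $z$, there is a least $\eta_{i+1}\geq\eta_i$ in $z$ such that $X_{\eta_{i+1}}$ contains every collapse below $a$ in $C^a(X_{\eta_i})$. Then $\eta=\sup_i\eta_i\in z$ and $a\in Z(X_\eta)$. Being a leaf, $a$ is least in this branch. So $a\in X_{\eta+1}\subseteq W^z$, a contradiction. If $N\geq1$, the same argument in the universe shows that $Z(W)$ contains no leaf.

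All children of collapses are leaves in this case. So any member of $Z(W^z)$ is its least member, and
\begin{equation}\label{enter}
Z(W^z)\subseteq W.
\end{equation}
Let $a$ be the child of $K$ in $Z(W)$. It is not a leaf, since for $N=0$ no child of $K$ is a leaf. If $a$ is a node, then $N=2$, and reflection gives $z$ with $a\in Z(W^z)$. This contradicts \eqref{enter}.

Finally, let $a=\delta^+$. Then $\delta\in C^a(W)$, so $\delta\in W^*$. By (Lim), take an admissible $z\ni\theta$ with $\delta\in(W^z)^*$. Then $a\in C^a(W^z)$. Suppose $\tau<a$ is a collapse in $C^a(W^z)\setminus W^z$. Its parent is above $a$, so $\tau\leq\delta$ by Lemma \ref{succ}.1. Also $\tau\in W$, because $a\in\GG(W)$. This is impossible, as $W^z$ is an initial segment of $W$. Hence $a\in Z(W^z)$, which again contradicts \eqref{enter}.
\end{proof}

\subsection{Well-ordering and totality}
\begin{Lemma}\label{mono}
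If $a\leq c$, then $C^c(W)\subseteq C^a(W)$. Moreover, $W\subseteq C^a(W)$.
\end{Lemma}
\begin{proof}
Fix $a$, and use induction on the length of a collapse $\tau\in C^c(W)$, for all $c\geq a$. If $\tau$ was obtained by the generating rule, apply the induction hypothesis to $E(\tau)$. Otherwise $\tau\in W$, and we may assume $\tau\geq a$. Since $W\subseteq\GG(W)$, we have $E(\tau)\subseteq C^\tau(W)$. So $E(\tau)\subseteq C^a(W)$, and $p_1(\tau)>a$ gives $\tau\in C^a(W)$. The last argument also proves the second assertion.
\end{proof}

\begin{Lemma}\label{closeW}
If $\rho$ is a collapse and $E(\rho)\subseteq W^*$, then $\rho\in W$.
\end{Lemma}
\begin{proof}
We use induction on $\ent(\rho)$. This is allowed by Lemma \ref{TI}, since these entries are tuples of bounded length of terms below $e_n$ with atoms in $W^*$. Let $\rho$ have parent $\pi$, argument $\alpha$ and base $\delta$.

Step 1: $\rho\in\GG(W)$. Lemma \ref{mono} gives $\rho\in C^\rho(W)$. Suppose that $\tau<\rho$ is a shortest collapse in $C^\rho(W)\setminus W$. If $\tau\leq\delta$, then $\delta\in W\subseteq\GG(W)$ and $\tau\in C^\delta(W)$, so $\tau\in W$. Hence $\delta<\tau<\rho<p_1(\tau)$, and $\ent(\tau)<\ent(\rho)$ by Lemma \ref{order}.3.

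By induction on length, every atom of $C^\rho(W)\cap B(\arg(\tau),b(\tau))$ that is shorter than $\tau$ lies in $W^*$. For atoms below $\rho$, this holds by the choice of $\tau$. For the other collapses it follows from $(*)$ and the main induction hypothesis, since their arguments are below $\arg(\tau)\leq\alpha$. Thus $E(\tau)\subseteq W^*$. The main induction hypothesis gives $\tau\in W$, a contradiction.

Step 2: $\rho$ is not skipped. Suppose $\rho\notin W$. By Step 1 and Lemma \ref{empty}, there is a least $\sigma\in W$ above $\rho$. Let $X=X_\eta$ be the part of $W$ below $\sigma$. Then $\sigma=\sel(X)$ and $\rho\in Z(X)$. By Lemma \ref{branch}, $\rho<\pi\leq\sigma$. Since $\pi\in W^*$, we get $\pi=\sigma$. As $\sigma$ is not least in $Z_1(X)$, the number $k$ of Lemma \ref{select} is at least $2$.

Let $\upsilon\in Z(X)$ have $p_k(\upsilon)=\sigma$. Then $\upsilon$ is $\rho$ or a descendant of $\rho$, so $\arg_\sigma(\upsilon)=\alpha$. By \eqref{deg}, the atoms of $\xi_k(\upsilon)$ lie in $C^\upsilon(X)\cap B(\alpha,b(\upsilon))$. By induction on length, all atoms of this set lie in $W^*$. Those below $\upsilon$ lie in $X^*$, and for the other collapses we use $(*)$ and the main induction hypothesis. So the descending sequence of Lemma \ref{select} consists of terms below $e_n$ with atoms in $W^*$. This contradicts Lemma \ref{TI}.
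\end{proof}

\begin{Theorem}\label{wo}
For all $N$, $n$ and $\theta$, the terms are well-ordered. Each $\Psi^N_n$ is a set-recursive-from-$\omega$ function that is provably total in $\T_N$.
\end{Theorem}
\begin{proof}
In $\T_N$, Lemma \ref{closeW} and induction on length show that every collapse is in $W$. By Lemma \ref{TI}, the terms below $K$ embed definably into the ordinals. Let $z$ be admissible and $x\in z$. The notation system for $\theta=\rank(x)$ belongs to $z$. By induction on the term $a\leq\Omega$, the set $z$ contains the unique isomorphism from the terms below $a$ onto an ordinal. The inductive step is an instance of $\Sigma$-replacement in $z$. So $\T_N$ proves that the $\Sigma_1$ formula
\begin{center}
``$y$ is an ordinal isomorphic to the terms below $\Omega$ for $\theta=\rank(x)$''
\end{center}
defines a total function in every set satisfying $Ad$.

Now work in {\sf ZFC}. Given $\theta$, let $\kappa>\theta$ be an uncountable regular cardinal. Interpret $Ad$ in $L_\kappa$ as the class of admissible sets $L_\eta$. This class is uniformly $\Delta_1$ over its members, and it contains all $L_\eta\prec L_\kappa$ with $\eta<\kappa$. So we have a transitive model of $\T_N$. The embedding defined in it shows that the atoms really are well-ordered, and hence so are all terms. The induction above therefore works for every admissible set, and the displayed formula defines $\Psi^N_n$ in all of them.
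\end{proof}

\section{Conclusions}\label{S:con}
The two halves of the analysis combine into an exact description. Primitive recursive set functions are meant in the sense of Jensen and Karp \cite{JK}.

\begin{Theorem}\label{exact}
Let $N<\omega$. A function $f:V\to V$ is set-recursive-from-$\omega$ and provably total in $\T_N$ if and only if $f$ is primitive recursive in $\omega$ and $\Psi^N_n$ for some $n$.
\end{Theorem}
\begin{proof}
If $f$ is provably total, Theorem \ref{main} gives $n$ with
\[f(x)=\bigcup\{y\in G^N_n(x):G^N_n(x)\vDash A_f(x,y)\}.\]
The map $(\eta,x)\mapsto L_\eta(x)$ and $\Delta_0$-separation are primitive recursive in $\omega$, so $f$ has the stated form.

Conversely, let $f$ be primitive recursive in $\omega$ and $\Psi^N_n$. By $\Sigma$-recursion along the definition of $f$, there is a $\Sigma_1$ definition of $f$ that is provably a total function in ${\sf KP}+$``$\Psi^N_n$ is total''. By Theorem \ref{wo}, each axiom of this theory holds in every admissible set, and $\T_N$ proves that it holds in every set satisfying $Ad$.
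\end{proof}

Since proofs are finite, the same holds for full first-order reflection $\bigcup_N\T_N$, with both $N$ and $n$ allowed to vary.

The bounds cannot be lowered at any input. An ordinal in $L_\eta(x)$ is below $\rank(x)+1+\eta$, so $\Psi^N_n(x)\in L_\eta(x)$ implies $\Psi^N_n(x)<\eta$. Thus any family of ordinal bounds that covers the provably total set-recursive-from-$\omega$ functions of $\T_N$ has, for each $n$, a member that exceeds $\Psi^N_n$ everywhere.

It remains to compare the case $N=0$ with \eqref{old}. We use these facts from \cite[\S3]{AFJ}, writing $\Omega_{-1}=\Gamma_\theta$. The ordinals $\Omega_m$ ($m\leq\omega$) are increasing and strongly critical. The sets $B_k(\alpha)$ increase with $\alpha$, contain $0$, the $\Gamma_\beta$ ($\beta\leq\theta$) and the $\Omega_m$, and are closed under $+$, $\varphi$ and all $\psi_m$ on arguments below $\alpha$. Moreover $B_k(\alpha)\cap\Omega_k=\psi_k(\alpha)$ is strongly critical and lies strictly between $\Omega_{k-1}$ and $\Omega_k$. We write $e_n^*$ for the ordinal called $e_n$ in \cite{AFJ}, which is our $e_n$ with $\Omega_\omega$ in place of $K$.

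\begin{Lemma}
For all $x$ and $n\geq1$, $\Psi^0_n(x)\leq\psi_0(e^*_{n+2})$. Hence Theorem \ref{main} implies \eqref{old}.
\end{Lemma}
\begin{proof}
For $N=0$, the successors are $\kappa_0=\Omega$ and $\kappa_{k+1}=\kappa_k^+$, and all other collapses are their children. Put $g_\beta^*=\Gamma_\beta$, $\kappa_k^*=\Omega_k$ and $K^*=\Omega_\omega$, and extend $*$ to terms by evaluation. For a leaf $\rho=\psi(\kappa_k,\alpha,\delta)$, put
\[c_\rho=c_\delta+\omega^{\Omega_\omega\cdot\alpha^*+\delta^*},\qquad\rho^*=\psi_k(c_\rho),\]
where $c_\delta=0$ if $\delta$ is not a leaf. We show by induction on the stages of the notation system that $*$ preserves order and that $c_\rho\in B_k(c_\rho)$ for each child $\rho$ of $\kappa_k$.

By the induction hypothesis, the exponents of $c_\rho$ are ordered like the corresponding keys. So $\rho\mapsto c_\rho$ preserves order on the children of each $\kappa_k$. Let $\rho$ be as above, and let $\tau\in B(\alpha,\delta)$ be an atom from an earlier stage. We claim that $\tau^*\in B_k(c_\rho)$ and that, if $\tau$ is a child of some $\kappa_j$ with $j\geq k$, then
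\[c_\tau\in B_k(c_\rho)\qquad\text{and}\qquad c_\tau<c_\delta+\omega^{\Omega_\omega\cdot\alpha^*}\leq c_\rho.\]
For other atoms the claim is immediate, and for these children it suffices to prove the display. Use induction on length. If $\tau\leq\delta$, then $j=k$, $c_\tau\leq c_\delta$ and $c_\tau\in B_k(c_\tau)$. If $\tau>\delta$, then $\arg(\tau)<\alpha$ and the claim holds for the members of $E(\tau)$, which gives the display. The claim for $E(\rho)$ now yields $c_\rho\in B_k(c_\rho)$. Consequently $c_\rho<c$ implies $\psi_k(c_\rho)<\psi_k(c)$, and so $*$ preserves order at the new stage.

Finally, every $c_\rho$ is below $e^*_{n+2}$. So $*$ maps the terms below $\Omega$ into $\psi_0(e^*_{n+2})$.
\end{proof}

\end{document}
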